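\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\fdot}{\,\cdot\,}
\newcommand{\ED}{E^\Delta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

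\title{A characterization of measure-valued polynomial diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which polynomial operators generate diffusions with values in the non-negative measures when the underlying test functions form an algebra, as smooth functions do. Such a characterization was previously known for the algebra of all continuous functions, where the coefficients of the generator are necessarily bounded operators. In general the quadratic part of the covariance splits into a catalytic branching term and a kernel acting on values and first derivatives of test functions, and it is tied to the drift by a single inequality. For arbitrary domains we replace the known sufficient condition for existence, which rests on positive groups, by a minimum principle that is also necessary.\\
As special cases we characterize the affine generators on every domain, and we show that for probability measures the only sources of noise are Fleming--Viot resampling and common noise.
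\end{abstract}

\textbf{Keywords:} measure-valued processes; polynomial and affine diffusions; martingale problem; maximum principle; Fleming--Viot processes; common noise

\textbf{AMS MSC 2020:} 60J68, 60G57
\tableofcontents

\section{Introduction}

We give necessary and sufficient conditions for the existence of \emph{measure-valued polynomial diffusions}. This class was introduced by \cite{CGDS:21}, following the probability measure-valued case of \cite{CLS:19} and the finite dimensional theory, see, e.g., \cite{FL:16}. It contains Dawson--Watanabe superprocesses, Fleming--Viot processes and their versions with dependent spatial motion \citep{DLW:01,H:09}. It is also used for term structure modeling in energy markets \citep{CDGS:22}.

The setup is as follows. One fixes a locally compact Polish space $E$ and a dense space $D$ of continuous test functions on its one-point compactification. The processes are the continuous solutions of martingale problems for operators of the form
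\begin{equation}\label{eq:op}
\begin{split}
Lf(\nu)={}&B_0(\partial f(\nu))+\langle B_1(\partial f(\nu)),\nu\rangle\\
&+\frac12\Big(Q_0(\partial^2f(\nu))+\langle Q_1(\partial^2f(\nu)),\nu\rangle+\langle Q_2(\partial^2f(\nu)),\nu^2\rangle\Big),
\end{split}
\end{equation}
where $B_0,B_1$ are linear operators on $D$ and $Q_0,Q_1,Q_2$ are linear operators on $D\otimes D$. The basic question is for which coefficients a solution exists from every initial measure.

\cite{CGDS:21} give two answers.\footnote{Result numbers for this reference are those of the first arXiv version.} Their Theorem~5.11 is a characterization for the case where $D$ consists of all continuous functions. Then $B_1$ is bounded, so that neither spatial diffusion nor transport is possible. For general $D$, their Theorem~5.9 gives sufficient conditions. There $Q_2$ is the sum of a term without derivatives and of finitely many terms $A_i\otimes A_i$, where each $A_i$ generates a positive group and $B_1-\frac12\sum_iA_i^2$ satisfies the positive minimum principle. The same gap is present for probability measures in \cite{CLS:19}, whose Lemma~6.6 shows for $E=\R$ that $Q_2$ can involve at most first derivatives. Further sufficient conditions are obtained by \cite{LS:20}, who work with $C^1$ vector fields and allow non-polynomial operators, and by \cite{CDGS:22}. We are not aware of an earlier characterization that covers smooth test functions.

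Our results are the following.

\begin{itemize}
\item For \emph{every} domain $D$, the forms of $B_0$, $Q_0$ and $Q_1$ assumed by \cite{CGDS:21} are necessary, and so is an inequality between $B_1$ and $Q_2$ that we call the \emph{quadratic minimum principle}. These conditions are sufficient as soon as $Q_2$ admits a \emph{$(K,\pi)$-representation}, see Theorem~\ref{main1}. This strictly extends their existence result. No groups, no second powers $A_i^2$ and no finite rank assumption are needed.

\item If $D$ is an \emph{algebra}, the $(K,\pi)$-representation is necessary too, and we obtain a full characterization, see Theorem~\ref{main2}. Drift and covariance are then linked only through
\[
Q_2(g\otimes g)(x,x)\le B_1(g^2)(x)\qquad\text{whenever } g(x)=0.
\]
No structure of $E$ is used. The result applies to smooth functions on manifolds or on closed subsets of $\R^d$, to Neumann-type domains, to Lipschitz functions and to polynomials on compact sets.

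\item The key tool is a second order optimality condition, Theorem~\ref{th:opt}. It is obtained by perturbing each atom of an optimizer by the conditional law of a particle given a Brownian motion.

\item In Section~\ref{sec:app} we specialize to affine diffusions, to term structure models, to probability measures and to $E=\R^d$. We also find the exact amount of mutation needed to support Fleming--Viot resampling at the singular rate $|x-y|^{-2}$.
\end{itemize}

The route to existence via the positive maximum principle is that of \cite{CLS:19} and \cite{CGDS:21}. Our representation of $Q_2$ extends the $(\beta,\pi)$-representation of the latter paper, which goes back to \citet[Proposition~6.4]{FL:16}. Producing measure-valued processes by conditioning on a common noise is a classical idea, see, e.g., \cite{KX:99} and \cite{LR:04}. Here it is used over short time intervals only, to verify a maximum principle.

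We do not address uniqueness in law. We also do not know whether the $(K,\pi)$-representation is necessary when $D$ is not an algebra.

Section~\ref{sec:not} fixes the notation and Section~\ref{sec:opt} develops the optimality conditions. The main theorems are in Section~\ref{sec:ex} and their applications in Section~\ref{sec:app}. The necessity parts are proved in Appendix~\ref{app:A}.

\subsection{Notation and basic definitions}\label{sec:not}

We keep the notation of \cite{CGDS:21}.

\begin{itemize}
\item $\ED$ is the one-point compactification of $E$, with $\ED=E$ if $E$ is compact, and $C_\Delta(E)=C(\ED)$. The symmetric continuous functions on $(\ED)^2$ form the space $\widehat C_\Delta(E^2)$.

\item $M_+(\ED)$ and $M_1(\ED)$ are the finite non-negative measures and the probability measures, with the weak topology. We write $\langle g,\nu\rangle=\int g\,d\nu$ and $\nu^2$ for the product of $\nu$ with itself.

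\item $D\subseteq C_\Delta(E)$ is a dense linear subspace with $1\in D$, and $I_x:=\{g\in D\colon g(x)=0\}$. If $D$ is an algebra, $I_x^2$ is the ideal spanned by the products of two elements of $I_x$.

\item Tensor products are symmetric, $(g\otimes h)(x,y)=\frac12(g(x)h(y)+h(x)g(y))$, and $D\otimes D$ is their linear span.

\item $\Dcal$ is the span of the functions $f(\nu)=\phi(\langle g_1,\nu\rangle,\ldots,\langle g_m,\nu\rangle)$, where $g_j\in D$ and $\phi$ is a polynomial or a smooth function vanishing at infinity. The derivatives of $f$ are $\partial f(\nu)=\sum_j\partial_j\phi\,g_j$ and $\partial^2f(\nu)=\sum_{j,l}\partial_{jl}\phi\,g_j\otimes g_l$.
\end{itemize}

Approximating $\big((w(x)+\e/2)/(w+\e/2)\big)^{1/2}$ by elements of $D$ and adding a small constant, we see that for $x\in\ED$, $0\le w\in C_\Delta(E)$ and $\e>0$
\begin{equation}\label{eq:peak}
\text{there is $d\in D$ with $d(x)=1$ and $d^2w\le w(x)+\e$ on $\ED$.}
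\end{equation}

Throughout, $L$ is the operator on $\Dcal$ given by \eqref{eq:op} for linear maps
\begin{gather*}
B_0\colon D\to\R,\qquad B_1\colon D\to C_\Delta(E),\\
Q_0\colon D\otimes D\to\R,\qquad Q_1\colon D\otimes D\to C_\Delta(E),\qquad Q_2\colon D\otimes D\to\widehat C_\Delta(E^2).
\end{gather*}
Every polynomial operator with continuous solutions from all initial conditions has this form, see \citet[Theorem~4.6 and Lemma~5.2]{CGDS:21}. We call the martingale problem for $L$ \emph{solvable} if for every $\nu\in M_+(\ED)$ there is a continuous $M_+(\ED)$-valued process $X$ with $X_0=\nu$ such that
\begin{equation}\label{eq:mp}
f(X_t)-f(X_0)-\int_0^tLf(X_s)\,ds
\end{equation}
is a local martingale for all $f\in\Dcal$. Since $L1=0$, the \emph{positive maximum principle} for $L$ says that $Lf(\nu)\ge0$ whenever $\nu$ minimizes $f\in\Dcal$ over $M_+(\ED)$. We use the following facts from \citet[Lemmas~B.1, B.2 and 5.7]{CGDS:21}.

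\begin{lemma}\label{lem:known}
The martingale problem for $L$ is solvable if and only if $L$ satisfies the positive maximum principle. For any solution, all moments of $\langle1,X_t\rangle$ are locally bounded in $t$, and \eqref{eq:mp} is a martingale when $f$ is a polynomial.
\end{lemma}

The first of the next two notions is standard. The second one is central to this paper.

\begin{definition}\label{def:qmp}\leavevmode
\begin{itemize}
\item $B_1$ satisfies the \emph{positive minimum principle} if $B_1u(x)\ge0$ for all $x\in\ED$ and $0\le u\in I_x$.
\item $(B_1,Q_2)$ satisfies the \emph{quadratic minimum principle} if for all $x\in\ED$, $0\le u\in I_x$, $0\le w\in C_\Delta(E)$, $m\in\N$ and $g_1,\ldots,g_m\in D$,
\begin{equation}\label{eq:qmp}
\sum_{j=1}^mg_j^2\le uw\ \text{ on }\ED\quad\text{implies}\quad\sum_{j=1}^mQ_2(g_j\otimes g_j)(x,x)\le w(x)B_1u(x).
\end{equation}
\end{itemize}
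\end{definition}

\begin{remark}\label{rem:qmp}
Take $m=1$ in \eqref{eq:qmp}. The choice $g_1=0$, $w=1$ gives the positive minimum principle. The choice $g_1=w=u$ gives $Q_2(u\otimes u)(x,x)\le0$ for $0\le u\in I_x$.
\end{remark}

\section{Optimality conditions}\label{sec:opt}

We first show that only finitely supported optimizers need to be considered. We then construct random perturbations of their atoms.

\subsection{Finitely supported optimizers}

\begin{lemma}\label{lem:finite}
If $Lf(\nu)\ge0$ for all $f\in\Dcal$ and all finitely supported minimizers $\nu$ of $f$, then $L$ satisfies the positive maximum principle.
\end{lemma}

\begin{proof}
Let $\nu$ minimize $f=\phi(\langle g_1,\fdot\rangle,\ldots,\langle g_m,\fdot\rangle)$ and let $(h_k)_{k\in\N}$ be dense in $C_\Delta(E)$. The convex hull of a compact set in a Euclidean space is compact. Hence for each $n$ there is a finitely supported $\nu_n\in M_+(\ED)$ that gives the same integrals as $\nu$ to $1,g_1,\ldots,g_m,h_1,\ldots,h_n$. Each $\nu_n$ minimizes $f$, and $\nu_n\to\nu$ weakly. Since $Lf$ is continuous, $Lf(\nu)=\lim_nLf(\nu_n)\ge0$.
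\end{proof}

\subsection{Random perturbations of atoms}

Set $\overline Bg:=B_1g-gB_11$ and
\[
k_x(g,h):=Q_2\big((g-g(x))\otimes(h-h(x))\big)(x,x),\qquad g,h\in D.
\]
Then $\overline B1=0$, $k_x(1,\fdot)=0$, and $x\mapsto k_x(g,h)$ is continuous on $\ED$. For the rest of this section we assume that
\begin{equation}\label{eq:standing}
\text{\eqref{eq:qmp} holds and $k_x$ is positive semidefinite for each $x\in\ED$.}
\end{equation}
The next lemma shows that a particle with drift $\overline B$ can be correlated with a Brownian motion in any way that $k$ permits.

\begin{lemma}\label{lem:coupling}
Let $A=(A_1,\ldots,A_r)\colon D\to C_\Delta(E)^r$ be linear with $|Ag(y)|^2\le k_y(g,g)$ for all $g\in D$ and $y\in\ED$. Fix $x\in\ED$. Then some filtered probability space carries an $r$-dimensional Brownian motion $W$ and an adapted c\`adl\`ag $\ED$-valued process $Y$ with $Y_0=x$ such that, for each $g\in D$,
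\[
M^g_t:=g(Y_t)-g(x)-\int_0^t\overline Bg(Y_s)\,ds
\]
is a martingale with $[M^g,W]_t=\int_0^tAg(Y_s)\,ds$.
\end{lemma}

\begin{proof}
On the span of the functions $g(y)\psi(z)$ with $g\in D$ and $\psi\in C_c^\infty(\R^r)$ define
\[
\Acal(g\psi):=\psi\,\overline Bg+Ag\cdot\nabla\psi+\tfrac12\,g\,\tr\nabla^2\psi .
\]
This is a densely defined operator on $C_0(\ED\times\R^r)$. We verify the positive maximum principle for it. Suppose that $\Phi$ in its domain attains its supremum at $(y,z)$, and let $\Psi:=\Phi(y,z)-\Phi\ge0$. Fix $\e>0$ and set
\[
u:=\Psi(\fdot,z),\qquad g=(g_1,\ldots,g_r):=\nabla_z\Psi(\fdot,z),\qquad P:=\nabla_z^2\Psi(y,z)+\e\,\mathrm{Id}.
\]
Then $0\le u\in I_y$ and $g_j\in I_y$. A rotation of $\R^r$ does not affect the hypothesis on $A$, so we may assume that $P$ is diagonal, with entries $p_j\ge\e$. Since $\overline B1=0$ and $A1=0$,
\begin{equation}\label{eq:APhi}
-\Acal\Phi(y,z)=B_1u(y)+\sum_{j=1}^r\Big(A_jg_j(y)+\frac{p_j}2\Big)-\frac{r\e}2 .
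\end{equation}
For $y'$ near $y$ and small $v\in\R^r$, Taylor's formula gives
\[
0\le\Psi(y',z+v)\le u(y')+g(y')\cdot v+\tfrac12v^\top Pv .
\]
Choosing $v=-P^{-1}g(y')$ shows that $\sum_jg_j^2/(2p_j)\le u$ near $y$. Let $C>0$ be a global bound for $\nabla_z^2\Psi$. With $C\,\mathrm{Id}$ in place of $P$ the last display holds for all $y'$ and $v$, whence $|g|^2\le2Cu$ on $\ED$. Therefore $\sum_jg_j^2/(2p_j)\le uw$ on $\ED$ for some continuous $w\ge0$ with $w(y)=1$. By \eqref{eq:qmp},
\[
B_1u(y)\ge\sum_{j=1}^r\frac{k_y(g_j,g_j)}{2p_j}\ge\sum_{j=1}^r\frac{(A_jg_j(y))^2}{2p_j}.
\]
Inserting this in \eqref{eq:APhi} and completing the squares yields $-\Acal\Phi(y,z)\ge-r\e/2$. Hence $\Acal\Phi(y,z)\le0$.

By \citet[Theorem~4.5.4]{EK:86}, the martingale problem for $\Acal$ thus has a c\`adl\`ag solution $(Y,W)$ started at $(x,0)$, with values in the one-point compactification. If $\psi\in C_c^\infty(\R^r)$ equals $1$ near $0$, then $\psi(\fdot/n)\to1$ boundedly and $\Acal\psi(\fdot/n)\to0$ uniformly. So the solution stays in $\ED\times\R^r$, see \citet[Theorem~4.3.8]{EK:86}. Taking $g=1$ shows that $W$ is a Brownian motion in the filtration of $(Y,W)$. By stopping $W$ at the exit times of large balls we may also use $\psi=1$ and $\psi(z)=z_j$. The first choice shows that $M^g$ is a martingale. The second shows that
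\[
g(Y_t)W^j_t-\int_0^t\big(W^j_s\,\overline Bg(Y_s)+A_jg(Y_s)\big)ds
\]
is a local martingale, and integration by parts identifies $[M^g,W^j]$.
\end{proof}

From now on $N$ is a standard Gaussian vector in $\R^r$.

\begin{lemma}\label{lem:atom}
Let $x\in\ED$, let $V\subseteq D$ be a finite dimensional subspace, and let $\theta\colon V\to\R^r$ be linear with $|\theta g|^2\le k_x(g,g)$. Then there are Borel maps $\rho_t\colon\R^r\to M_1(\ED)$, $t>0$, such that for all $g\in V$, as $t\downarrow0$,
\[
\frac{\E[\langle g,\rho_t(N)\rangle]-g(x)}t\to\overline Bg(x)\qquad\text{and}\qquad\frac{\langle g,\rho_t(N)\rangle-g(x)}{\sqrt t}\to\theta g\cdot N\ \text{ in }L^2 .
\]
\end{lemma}

\begin{proof}
The map $\theta$ is a contraction on the Euclidean space obtained from $(V,k_x)$ by factoring out the null vectors. Hence there are $h_1,\ldots,h_r\in V$ with $\theta g=(k_x(g,h_j))_j$ for $g\in V$, and the Gram matrix $G(y):=(k_y(h_j,h_l))_{j,l}$ has operator norm $\|G(x)\|\le1$ at $y=x$. Define
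\[
A_jg(y):=\frac{k_y(g,h_j)}{\sqrt{\max\{1,\|G(y)\|\}}},\qquad g\in D,\ y\in\ED .
\]
These functions are continuous, and $Ag(x)=\theta g$ for $g\in V$. For a unit vector $v$, the Cauchy--Schwarz inequality gives $k_y(g,\sum_jv_jh_j)^2\le\|G(y)\|\,k_y(g,g)$. Thus $|Ag(y)|^2\le k_y(g,g)$ and Lemma~\ref{lem:coupling} provides a pair $(Y,W)$.

Let $\rho_t(z)$ be a regular conditional law of $Y_t$ given $W_t/\sqrt t=z$. The first limit follows from the martingale property of $M^g$ and the right-continuity of $Y$. For the second, set $F:=\E[M^g_t\mid W_t]-\theta g\cdot W_t$. By It\^o's representation theorem, $F=\int_0^t\varphi_s\cdot dW_s$ with $\E\int_0^t|\varphi_s|^2ds=\E[F^2]$. Since $F$ is a function of $W_t$,
\[
\E[F^2]=\E\big[F\,(M^g_t-\theta g\cdot W_t)\big]=\E\int_0^t\varphi_s\cdot\big(Ag(Y_s)-Ag(x)\big)ds .
\]
It follows that $\E[F^2]\le\E\int_0^t|Ag(Y_s)-Ag(x)|^2ds=o(t)$. This proves the claim, because $\E[g(Y_t)\mid W_t]-g(x)$ differs from $\theta g\cdot W_t+F$ by at most $t\sup|\overline Bg|$.
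\end{proof}

\subsection{A second order condition}

For a linear map $\Theta\colon V\to\R^r$, let $\Theta\otimes\Theta$ be the linear functional on $V\otimes V$ with $(\Theta\otimes\Theta)(g\otimes g)=|\Theta g|^2$.

\begin{theorem}\label{th:opt}
Assume \eqref{eq:standing}. Let $\nu=\sum_{i=1}^nc_i\delta_{x_i}$, with $c_i>0$, minimize a function $f=\phi(\langle g_1,\fdot\rangle,\ldots,\langle g_m,\fdot\rangle)\in\Dcal$, and let $V$ be the span of $1,g_1,\ldots,g_m$. Suppose that $\Theta_1,\ldots,\Theta_n\colon V\to\R^r$ are linear and
\begin{equation}\label{eq:theta}
|\Theta_i(g-g(x_i))|^2\le k_{x_i}(g,g),\qquad g\in V.
\end{equation}
Then $\Theta:=\sum_ic_i\Theta_i$ satisfies
\[
\langle B_1(\partial f(\nu)),\nu\rangle+\tfrac12(\Theta\otimes\Theta)(\partial^2f(\nu))\ge0 .
\]
\end{theorem}

\begin{proof}
Set $u:=\partial f(\nu)\in V$. Comparing $\nu$ with $\nu+\e\delta_y$ and $\nu-\e\delta_{x_i}$ shows that $u\ge0$ and $u(x_i)=0$ for all $i$. Remark~\ref{rem:qmp} and \eqref{eq:theta} then give $\Theta_iu=0$.

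Let $\rho^i_t:=\rho_t(N)$ be the random measure of Lemma~\ref{lem:atom} for $x=x_i$ and $\theta g=\Theta_i(g-g(x_i))$. The same $N$ is used for all $i$. Let $\xi^i_t$ be the truncation of $\sqrt t\,(\Theta_i1)\cdot N$ to the interval $[-1,1]$, and define
\[
\mu_t:=\sum_{i=1}^nc_i(1+\xi^i_t)\rho^i_t\in M_+(\ED).
\]
For $g\in V$ we have
\[
\langle g,\mu_t-\nu\rangle=\sum_{i=1}^nc_i\Big(\xi^i_t\,g(x_i)+(1+\xi^i_t)\big(\langle g,\rho^i_t\rangle-g(x_i)\big)\Big).
\]
Since $\xi^i_t/\sqrt t\to(\Theta_i1)\cdot N$ in $L^2$ and $\xi_t^i\to0$ boundedly, we obtain
\begin{equation}\label{eq:clt}
t^{-1/2}\langle g,\mu_t-\nu\rangle\to\Theta g\cdot N\quad\text{in }L^2 .
\end{equation}
Moreover $t^{-1/2}\langle u,\rho^i_t\rangle\to0$ in $L^2$, so that $\E[\xi^i_t\langle u,\rho^i_t\rangle]=o(t)$ and
\[
\E[\langle u,\mu_t-\nu\rangle]=t\,\langle B_1u,\nu\rangle+o(t).
\]
The vector $Z_t:=(\langle g_j,\mu_t-\nu\rangle)_{j=1}^m$ is uniformly bounded and tends to $0$ in probability, and by \eqref{eq:clt} the variables $|Z_t|^2/t$ are uniformly integrable as $t\downarrow0$. Hence $\E[|Z_t|^3]=o(t)$. A Taylor expansion of $\phi$ now yields
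\[
0\le\E[f(\mu_t)]-f(\nu)=t\,\langle B_1u,\nu\rangle+\frac t2(\Theta\otimes\Theta)(\partial^2f(\nu))+o(t),
\]
and the assertion follows.
\end{proof}

\section{Existence of polynomial diffusions on $M_+(\ED)$}\label{sec:ex}

\subsection{General domains}

We begin with the form of $Q_2$.

\begin{definition}\label{def:K}
We say that $Q_2$ admits a \emph{$(K,\pi)$-representation} if for all $g\in D$ and $x,y\in\ED$
\begin{equation}\label{eq:K}
Q_2(g\otimes g)(x,y)=\tfrac12\big(\pi(x,y)g(x)^2+\pi(y,x)g(y)^2\big)+K_{x,y}(g,g),
\end{equation}
where
\begin{itemize}
\item $\pi\colon(\ED)^2\to\R_+$ vanishes on the diagonal;
\item the $K_{x,y}$ are bilinear forms on $D$ with $K_{y,x}(h,g)=K_{x,y}(g,h)$;
\item for all distinct $x_1,\ldots,x_n\in\ED$, all $c_1,\ldots,c_n>0$ and all $g_1,\ldots,g_n\in D$,
\begin{equation}\label{eq:psd}
q(g_1,\ldots,g_n):=\sum_{i,j=1}^nc_ic_j\Big(\pi(x_i,x_j)g_i(x_i)^2+K_{x_i,x_j}(g_i,g_j)\Big)\ge0 .
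\end{equation}
\end{itemize}
If $K_{x,y}(g,h)=\beta(x,y)g(x)h(y)$, we speak of a \emph{$(\beta,\pi)$-representation}.
\end{definition}

The last notion agrees with \citet[Definition~5.8]{CGDS:21}. Their positivity condition also allows repeated points, which by convexity makes no difference.

\begin{theorem}\label{main1}
If the martingale problem for $L$ is solvable, then
\begin{enumerate}
\item\label{c1} $B_0(g)=\langle g,b\rangle$ for some $b\in M_+(\ED)$;
\item\label{c2} $Q_0=0$;
\item\label{c3} $Q_1(g\otimes g)=\alpha g^2$ for some $0\le\alpha\in C_\Delta(E)$;
\item\label{c4} $(B_1,Q_2)$ satisfies the quadratic minimum principle.
\end{enumerate}
Conversely, if \ref{c1}--\ref{c4} hold and $Q_2$ admits a $(K,\pi)$-representation, then the martingale problem for $L$ is solvable.
\end{theorem}

\begin{remark}\label{rem:compare}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Theorem~5.9 of \cite{CGDS:21} assumes \ref{c1}--\ref{c3} and $Q_2=C+\sum_{i=1}^nA_i\otimes A_i$. Here $C$ has a $(\beta,\pi)$-representation, each $A_i$ generates a strongly continuous positive group $T^i$ and has $D$ and $A_i(D)$ in its domain, and $B_1-\frac12\sum_iA_i^2$ satisfies the positive minimum principle. This is a special case of Theorem~\ref{main1}. Indeed, one can take
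\[
K_{x,y}(g,h)=\beta(x,y)g(x)h(y)+\sum_iA_ig(x)A_ih(y).
\]
Moreover, if $\sum_jg_j^2\le uw$ as in \eqref{eq:qmp}, positivity gives $\sum_j(T^i_tg_j)^2\le(T^i_tu)(T^i_tw)$. The function $t\mapsto T_t^iu(x)$ has its minimum $0$ at $t=0$, so comparing terms of order $t^2$ yields $\sum_j(A_ig_j(x))^2\le\frac12w(x)A_i^2u(x)$. Summing over $i$ proves \ref{c4}. Example~\ref{ex:singular} shows that the extension is strict.

\item For non-compact $E$ one may wish to know that no mass reaches $\Delta$. The sufficient condition for this in \citet[Lemma~B.2(ii)]{CGDS:21} involves only $b$ and $B_1$, and it can be combined with our results as it stands.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main1}]
Necessity is proved in Lemma~\ref{lem:nec}. For the converse, by Lemmas~\ref{lem:known} and~\ref{lem:finite} it suffices to show that $Lf(\nu)\ge0$ when $\nu=\sum_{i=1}^nc_i\delta_{x_i}$ minimizes $f\in\Dcal$, where $n\ge0$, the $x_i$ are distinct and $c_i>0$. Comparing $\nu$ with $\nu+\e\delta_y$ and $\nu\pm\e\delta_{x_i}$ gives $\partial f(\nu)\ge0$ and $\partial^2f(\nu)(x_i,x_i)\ge0$. By \ref{c1}--\ref{c3}, the contributions of $B_0$, $Q_0$ and $Q_1$ to $Lf(\nu)$ are therefore non-negative. This settles the case $n=0$.

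Let $n\ge1$. Condition \eqref{eq:psd} for a single point shows that each $k_x$ is positive semidefinite, so \eqref{eq:standing} holds. Take $V$ as in Theorem~\ref{th:opt}. The quadratic form $q$ is positive semidefinite on the finite dimensional space $V^n$. Hence there are $r\in\N$ and linear maps $\Theta_i\colon V\to\R^r$ with
\[
q(h_1,\ldots,h_n)=\Big|\sum_{i=1}^nc_i\Theta_ih_i\Big|^2,\qquad h_1,\ldots,h_n\in V .
\]
Choosing $h_i=g-g(x_i)$ and $h_j=0$ for $j\ne i$ gives \eqref{eq:theta} with equality. Choosing $h_1=\dots=h_n=g$ gives $\langle Q_2(g\otimes g),\nu^2\rangle=|\Theta g|^2$. Theorem~\ref{th:opt} thus states that
\[
\langle B_1(\partial f(\nu)),\nu\rangle+\tfrac12\langle Q_2(\partial^2f(\nu)),\nu^2\rangle\ge0,
\]
and we conclude that $Lf(\nu)\ge0$.
\end{proof}

\subsection{Algebras}

When $D$ is closed under multiplication, no assumption on $Q_2$ is needed and the quadratic minimum principle takes a simpler form.

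\begin{theorem}\label{main2}
Let $D$ be an algebra. The martingale problem for $L$ is solvable if and only if conditions \ref{c1}--\ref{c3} of Theorem~\ref{main1} hold and
\begin{enumerate}[label=(\alph*)]
\item\label{a1} $B_1$ satisfies the positive minimum principle;
\item\label{a2} $Q_2$ admits a $(K,\pi)$-representation with $K_{x,y}(g,\fdot)=0$ for all $x,y\in\ED$ and $g\in I_x^2$;
\item\label{a3} $K_{x,x}(g,g)\le B_1(g^2)(x)$ for all $x\in\ED$ and $g\in I_x$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \ref{a2} says that $K_{x,y}(g,h)$ depends only on the first order jets of $g$ at $x$ and of $h$ at $y$. For a purely atomic state, $K$ is the joint covariance of the relative changes of mass and of the displacements of the atoms, and $\pi(x,y)$ is the rate at which mass at $y$ catalyzes branching at $x$. Condition \ref{a3} requires the diffusive part of $B_1$ to be at least as large as the variance of the displacement of a single atom.
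\end{remark}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that the martingale problem is solvable. Theorem~\ref{main1} gives \ref{c1}--\ref{c4}, and Lemma~\ref{lem:algebra} gives \ref{a2}. Condition \ref{a1} follows from Remark~\ref{rem:qmp}, and \ref{a3} is \eqref{eq:qmp} for $u=g^2$ and $w=1$.

For the converse we only have to verify \eqref{eq:qmp}. Let $\sum_jg_j^2\le uw$ as there, so that $g_j\in I_x$, and choose $d$ as in \eqref{eq:peak}. Then $(d-1)g_j\in I_x^2$, and the function $(w(x)+\e)u-\sum_j(dg_j)^2$ is a non-negative element of $I_x$. Using \ref{a2}, \ref{a3} and \ref{a1} in this order, we get
\[
\sum_jK_{x,x}(g_j,g_j)=\sum_jK_{x,x}(dg_j,dg_j)\le\sum_jB_1\big((dg_j)^2\big)(x)\le(w(x)+\e)B_1u(x).
\]
Letting $\e\to0$ proves \eqref{eq:qmp}.
\end{proof}

\section{Examples and applications}\label{sec:app}

In this section \ref{c1}--\ref{c3} refer to Theorem~\ref{main1} and \ref{a1}--\ref{a3} to Theorem~\ref{main2}.

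\subsection{Affine diffusions}

If $Q_2=0$, we can take $K=0$ and $\pi=0$, and \eqref{eq:qmp} reduces to the positive minimum principle. Theorem~\ref{main1} then gives the following result, which \citet[Corollary~6.11]{CGDS:21} prove for $D=C_\Delta(E)$.

\begin{corollary}
Let $D$ be arbitrary and $Q_2=0$. The martingale problem for $L$ is solvable if and only if \ref{c1}--\ref{c3} hold and $B_1$ satisfies the positive minimum principle.
\end{corollary}

In particular, $Q_1$ can never contain derivatives. For the Dean--Kawasaki equation, where $Q_1(g\otimes g)=|\nabla g|^2$, a rigidity of this kind is due to \cite{KLR:19}.

\subsection{When the $(\beta,\pi)$-representation is necessary}

\begin{corollary}\label{cor:beta}
Let $D$ be an algebra. Suppose either that $|g|\in D$ for all $g\in D$, or that $B_1(g^2)(x)=0$ for all $x\in\ED$ and $g\in I_x$. Then the martingale problem for $L$ is solvable if and only if \ref{c1}--\ref{c3} and \ref{a1} hold and $Q_2$ admits a $(\beta,\pi)$-representation.
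\end{corollary}

\begin{proof}
Sufficiency is immediate from Theorem~\ref{main2}. For necessity fix $g\in I_x$. We claim that $K_{x,x}(g,g)=0$. In the first case this follows by applying Remark~\ref{rem:qmp} to $g^+$ and $g^-$, and in the second case it follows from \ref{a3}. Hence, for $x_1=x$, the vector $(g,0,\ldots,0)$ is null for the positive semidefinite form $q$. By the Cauchy--Schwarz inequality, $K_{x,y}(g,h)=0$ for all $y$ and $h$. By symmetry we conclude that $K_{x,y}(g,h)=K_{x,y}(1,1)g(x)h(y)$ for all $g,h\in D$.
\end{proof}

The first case covers $D=C_\Delta(E)$, where we recover the structure found in \citet[Theorem~5.11]{CGDS:21}, and also Lipschitz and H\"older functions. The second case covers the Heath--Jarrow--Morton drift of \cite{CDGS:22}, where $E=[0,T]$, $D=\{g\in C^\infty(E)\colon g'(0)=0\}$ and $B_1g=-g'$. There, \ref{c2}, \ref{c3} and the $(\beta,\pi)$-representation describe all possible polynomial volatility structures.

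\subsection{Probability measures}

The next result treats the setting of \cite{CLS:19}. It shows that the noise always consists of Fleming--Viot resampling and of a common noise acting on the positions.

\begin{corollary}\label{cor:prob}
Let $D$ be an algebra and suppose that $B_0$, $Q_0$, $Q_1$, $B_11$ and $Q_2(1\otimes1)$ vanish. A continuous $M_1(\ED)$-valued solution exists for every initial condition in $M_1(\ED)$ if and only if \ref{a1} holds and
\[
Q_2(g\otimes g)(x,y)=\tfrac12\pi(x,y)\big(g(x)-g(y)\big)^2+k_{x,y}(g,g),
\]
where $\pi\ge0$ is symmetric and the bilinear forms $k_{x,y}(g,h)=k_{y,x}(h,g)$ satisfy
\begin{itemize}
\item $k_{x,y}(g,\fdot)=0$ for $g\in\R+I_x^2$;
\item $\sum_{i,j=1}^nk_{x_i,x_j}(g_i,g_j)\ge0$ for all distinct $x_1,\ldots,x_n$ and all $g_1,\ldots,g_n\in D$;
\item $k_{x,x}(g,g)\le B_1(g^2)(x)$ for $g\in I_x$.
\end{itemize}
\end{corollary}

\begin{proof}
The total mass of a solution is constant, and non-negative multiples of solutions are solutions. The stated property is thus equivalent to solvability, and Theorem~\ref{main2} applies.

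Given $k$ and $\pi$, we may assume that $\pi(x,x)=0$. We then set
\begin{equation}\label{eq:Kk}
K_{x,y}(g,h)=k_{x,y}(g,h)-\pi(x,y)g(x)h(y).
\end{equation}
The form $q$ becomes $\sum_{i,j}c_ic_j\big(\frac12\pi(x_i,x_j)(g_i(x_i)-g_j(x_j))^2+k_{x_i,x_j}(g_i,g_j)\big)\ge0$, so \ref{a2} and \ref{a3} hold.

Conversely, assume \ref{a2} and \ref{a3}. Since $q(1,\ldots,1)=0$, the vector $(1,\ldots,1)$ is $q$-orthogonal to $(g,0,\ldots,0)$. For $n=1,2$ this gives $K_{x,y}(g,1)=-\pi(x,y)g(x)$ for all $x,y$. Taking $g=1$ shows that $\pi$ is symmetric. Hence $k_{x,y}(g,h):=K_{x,y}(g-g(x),h-h(y))$ satisfies \eqref{eq:Kk}, and it inherits the three listed properties from $K$.
\end{proof}

\subsection{Underlying space $E=\R^d$}

Let $E=\R^d$ and $D=\R+C_c^\infty(\R^d)$. Write $Jg:=(g,\nabla g)$, with $\nabla g(\Delta)=0$. By Taylor's formula, $I_x^2=\{g\in D\colon Jg(x)=0\}$. Condition \ref{a2} therefore means that
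\[
K_{x,y}(g,h)=Jg(x)^\top\kappa(x,y)\,Jh(y)
\]
for some $(1+d)\times(1+d)$ matrices $\kappa(x,y)$ such that \eqref{eq:psd} holds. Under \ref{a1}, the theorem of \cite{C:65} shows that $B_1$ is of L\'evy type, with second order part $\frac12\tr(a\nabla^2)$ and a jump kernel $F$. For $x\in\R^d$ and compactly supported $g\in I_x$ we then have
\[
B_1(g^2)(x)=\nabla g(x)^\top a(x)\nabla g(x)+\int_{y\ne x}g(y)^2F(x,dy).
\]
Multiplying $g\in I_x$ by a cutoff function with values in $[0,1]$ that equals $1$ near $x$ leaves $Jg(x)$ unchanged and does not increase $B_1(g^2)(x)$. As the support of the cutoff shrinks, the integral tends to zero. Hence \ref{a3} is equivalent to the matrix inequality
\[
\kappa^{\nabla}(x,x)\le a(x),\qquad x\in\R^d,
\]
where $\kappa^\nabla$ is the lower right $d\times d$ block of $\kappa$. The only regularity required is that $B_1g$ and $Q_2(g\otimes g)$ be continuous. In particular $\kappa$ itself may jump on the diagonal, as in our last example.

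\begin{example}\label{ex:singular}
Let $d=1$ and $B_0=Q_0=Q_1=0$, and set
\[
B_1g=\frac{\sigma^2}2g'',\qquad Q_2(g\otimes g)(x,y)=\Big(\frac{g(x)-g(y)}{x-y}\Big)^2 .
\]
The latter function extends continuously to $(\ED)^2$, by $g'(x)^2$ on the diagonal and by $0$ if $x$ or $y$ equals $\Delta$. This is a Fleming--Viot operator with Brownian mutation and singular resampling rate. It has the form of Corollary~\ref{cor:prob} with
\[
\pi(x,y)=\frac{2}{(x-y)^2}1_{\{x\ne y\}},\qquad k_{x,y}(g,h)=g'(x)h'(x)1_{\{x=y\}}
\]
for $x,y\in\R$, and with $\pi=0$ and $k=0$ otherwise. Thus the martingale problem is solvable if and only if $\sigma^2\ge1$.

For no $\sigma$ is this operator of the form in Remark~\ref{rem:compare}(a). Indeed, there $A_i$ and $-A_i$ both satisfy the positive minimum principle, so $A_ig(x)=0$ for $g\in I_x^2$. Hence $A_ig=\tau_ig'+h_ig$ on $\R$ with continuous $\tau_i$ and $h_i$. Testing with functions that vanish at $x$ and $y$ would give $\sum_i\tau_i(x)\tau_i(y)=1_{\{x=y\}}$, which is impossible.
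\end{example}

\appendix

\section{Necessary conditions for the positive maximum principle}\label{app:A}

Throughout the appendix we assume that the martingale problem for $L$ is solvable, so that $L$ satisfies the positive maximum principle. We set
\begin{align*}
L'f(\nu)&:=B_0(\partial f(\nu))+\tfrac12\langle Q_1(\partial^2f(\nu)),\nu\rangle,\\
L''f(\nu)&:=\langle B_1(\partial f(\nu)),\nu\rangle+\tfrac12\langle Q_2(\partial^2f(\nu)),\nu^2\rangle,
\end{align*}
and $\Gamma_\nu(g,h):=\langle Q_2(g\otimes h),\nu^2\rangle$. Note that
\begin{equation}\label{eq:product}
L''\big(\langle g,\fdot\rangle\langle h,\fdot\rangle\big)(\nu)=\langle g,\nu\rangle\langle B_1h,\nu\rangle+\langle h,\nu\rangle\langle B_1g,\nu\rangle+\Gamma_\nu(g,h).
\end{equation}
The form of $B_0$ and the positivity and vanishing of $\Gamma_\nu$ in the next lemma are essentially contained in \citet[Lemma~A.1]{CGDS:21}. We include the short proofs.

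\begin{lemma}\label{lem:nec}
Conditions \ref{c1}--\ref{c4} of Theorem~\ref{main1} hold and $L''$ satisfies the positive maximum principle. Moreover, each $\Gamma_\nu$ is positive semidefinite, and
\begin{equation}\label{eq:null}
\Gamma_\nu(u,\fdot)=0\quad\text{if $0\le u\in D$ vanishes on $\supp(\nu)$.}
\end{equation}
\end{lemma}

\begin{proof}
We use two families of non-negative polynomials,
\[
f_{g,\nu}(\mu):=\langle g,\mu-\nu\rangle^2\qquad\text{and}\qquad f^M_u(\mu):=\langle u,\mu\rangle\big(1-M\langle u,\mu\rangle\big)^2,
\]
where $g\in D$, $0\le u\in D$ and $M\ge0$.

\emph{Conditions \ref{c1} and \ref{c2}.} Both $f_{g,0}$ and $f^M_u$ vanish at the zero measure. Hence $Q_0(g\otimes g)\ge0$ and $B_0(u)-2MQ_0(u\otimes u)\ge0$ for all $M\ge0$. This gives $B_0(u)\ge0$ and $Q_0(u\otimes u)=0$. As $1\in D$, the non-negative functions span $D$, so $Q_0=0$ by the Cauchy--Schwarz inequality. The positive functional $B_0$ has norm $B_0(1)$, and its extension to $C_\Delta(E)$ is given by a measure $b$.

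\emph{Separating $L'$ and $L''$.} If $\nu$ minimizes $f$ and $\lambda>0$, then $\lambda\nu$ minimizes $f_\lambda:=f(\fdot/\lambda)\in\Dcal$. Therefore
\[
0\le Lf_\lambda(\lambda\nu)=\lambda^{-1}L'f(\nu)+L''f(\nu).
\]
Letting $\lambda\to0$ and $\lambda\to\infty$ shows that $L'$ and $L''$ both satisfy the positive maximum principle. Applying this to $f_{g,\nu}$ gives $Q_1(g\otimes g)\ge0$ and $\Gamma_\nu(g,g)\ge0$. If $u$ vanishes on $\supp(\nu)$, then $f^M_u(\nu)=0$, so $\langle B_1u,\nu\rangle-2M\Gamma_\nu(u,u)\ge0$ for all $M\ge0$. This proves \eqref{eq:null}.

\emph{Condition \ref{c3}.} Fix $x\in\ED$. By Lemma~\ref{lem:known}, the martingale problem for $L'$ has a continuous solution $X$ with $X_0=\delta_x$, and
\begin{equation}\label{eq:first}
\E[\langle h,X_t\rangle]=h(x)+t\langle h,b\rangle
\end{equation}
for $h\in D$. By density, \eqref{eq:first} holds for all $h\in C_\Delta(E)$. Let $g\in I_x$ and $\gamma:=Q_1(g\otimes g)$. Then $M_t:=\langle g,X_t\rangle-t\langle g,b\rangle$ is a continuous martingale with $M_0=0$ and $[M]_t=\int_0^t\langle\gamma,X_s\rangle ds$. Equation \eqref{eq:first} with $h=\gamma$ and with $h=|g|$ gives, as $t\downarrow0$,
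\[
\E[M_t^2]=t\gamma(x)+O(t^2)\qquad\text{and}\qquad\E[|M_t|]\le2t\langle|g|,b\rangle .
\]
The Burkholder--Davis--Gundy inequality and the moment bounds of Lemma~\ref{lem:known} give $\E[M_t^4]=O(t^2)$. By H\"older's inequality,
\[
\E[M_t^2]\le\E[|M_t|]^{2/3}\,\E[M_t^4]^{1/3}=O(t^{4/3}),
\]
so $\gamma(x)=0$. Thus the positive semidefinite form $(g,h)\mapsto Q_1(g\otimes h)(x)$ has $I_x$ in its kernel. This is \ref{c3} with $\alpha=Q_1(1\otimes1)$.

\emph{Condition \ref{c4}.} Let $\sum_jg_j^2\le uw$ as in \eqref{eq:qmp}. Approximating $w$ from above, we may assume that $w\in D$. By the Cauchy--Schwarz inequality,
\[
f(\mu):=\langle u,\mu\rangle\langle w,\mu\rangle-\sum_j\langle g_j,\mu\rangle^2
\]
is non-negative, and $f(\delta_x)=0$. Using \eqref{eq:product} and \eqref{eq:null} we obtain
\[
0\le L''f(\delta_x)=w(x)B_1u(x)-\sum_jQ_2(g_j\otimes g_j)(x,x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:algebra}
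If $D$ is an algebra, then condition \ref{a2} of Theorem~\ref{main2} holds.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n$ be distinct. Since $D$ separates points, the ideals $I_{x_i}$ are pairwise comaximal, and so are their squares. By the Chinese remainder theorem, the map $D\to\prod_iD/I_{x_i}^2$ is onto and $\bigcap_iI_{x_i}^2=(\bigcap_iI_{x_i})^2$. The latter ideal is spanned by squares of functions vanishing at all $x_i$. Hence \eqref{eq:null} gives $\Gamma_\nu(g,\fdot)=0$ if $g\in\bigcap_iI_{x_i}^2$ and $\supp(\nu)\subseteq\{x_1,\ldots,x_n\}$. Taking $\nu=\delta_x$, $\delta_y$ and $\delta_x+\delta_y$, we find for all $x,y\in\ED$ that
\begin{equation}\label{eq:local}
Q_2(g\otimes h)(x,y)=0,\qquad g\in I_x^2\cap I_y^2,\ h\in D .
\end{equation}

Set $K_{x,x}(g,h):=Q_2(g\otimes h)(x,x)$. For $x\ne y$ choose $e_{xy}\in I_y^2$ and $e_{yx}\in I_x^2$ with $e_{xy}+e_{yx}=1$, and define
\[
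K_{x,y}(g,h):=2Q_2(e_{xy}g\otimes e_{yx}h)(x,y),\qquad\Pi_{x,y}(g,h):=Q_2(e_{xy}g\otimes e_{xy}h)(x,y).
\]
Then $K_{y,x}(h,g)=K_{x,y}(g,h)$, and \eqref{eq:local} gives $K_{x,y}(g,\fdot)=0$ for $g\in I_x^2$. For $x\neq y$ we have
\[
Q_2(g\otimes g)(x,y)=\Pi_{x,y}(g,g)+\Pi_{y,x}(g,g)+K_{x,y}(g,g).
\]

We now determine $\Pi_{x,y}$. Write $e:=e_{xy}$ and $\nu:=c\delta_x+\delta_y$ with $c>0$. By \eqref{eq:local},
\begin{equation}\label{eq:small}
0\le\Gamma_\nu(eg,eg)=c^2K_{x,x}(g,g)+2c\,\Pi_{x,y}(g,g).
\end{equation}
Dividing by $c$ and letting $c\to0$ shows that $\Pi_{x,y}$ is positive semidefinite. Next let $g\in I_x$ and $\e>0$. By \eqref{eq:peak} there is $d\in D$ with $d(x)=1$ and $d^2g^2\le\e$. With $a:=de$, the polynomial
\[
f(\mu):=\langle a^2,\mu\rangle\langle a^2g^2,\mu\rangle-\langle a^2g,\mu\rangle^2
\]
is non-negative and vanishes at $\nu$. We have $\langle a^2,\nu\rangle=c$ and $a^2g-eg\in I_x^2\cap I_y^2$. Hence \eqref{eq:product} and \eqref{eq:null} yield
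\[
0\le L''f(\nu)=c^2B_1(a^2g^2)(x)+cB_1(a^2g^2)(y)-\Gamma_\nu(eg,eg).
\]
Inserting \eqref{eq:small}, dividing by $c$ and letting $c\to0$, we get
\[
2\Pi_{x,y}(g,g)\le B_1(a^2g^2)(y)\le\e B_1(e^2)(y).
\]
The second inequality is the positive minimum principle applied to $0\le\e e^2-a^2g^2\in I_y$. As $e$ does not depend on $\e$, it follows that $\Pi_{x,y}(g,g)=0$ for $g\in I_x$. Consequently $\Pi_{x,y}(g,g)=\frac12\pi(x,y)g(x)^2$ for all $g\in D$, where $\pi(x,y):=2\Pi_{x,y}(1,1)\ge0$. With $\pi(x,x):=0$, this proves \eqref{eq:K}.

Finally, let $x_i$, $c_i$ and $g_i$ be as in \eqref{eq:psd}. Choose $g\in D$ with $g-g_i\in I_{x_i}^2$ for all $i$, and set $\nu=\sum_ic_i\delta_{x_i}$. Then $q(g_1,\ldots,g_n)=q(g,\ldots,g)=\Gamma_\nu(g,g)\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Courr\`ege(1965)]{C:65}
P.~Courr\`ege.
Sur la forme int\'egro-diff\'erentielle des op\'erateurs de $C_k^\infty$ dans $C$ satisfaisant au principe du maximum.
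\emph{S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel}, 10, 1965--1966.

\bibitem[Cuchiero et~al.(2019)]{CLS:19}
C.~Cuchiero, M.~Larsson, and S.~Svaluto-Ferro.
Probability measure-valued polynomial diffusions.
\emph{Electronic Journal of Probability}, 24, 2019. arXiv:1807.03229.

\bibitem[Cuchiero et~al.(2021)]{CGDS:21}
C.~Cuchiero, F.~Guida, L.~Di~Persio, and S.~Svaluto-Ferro.
Measure-valued affine and polynomial diffusions.
arXiv:2112.15129, 2021.

\bibitem[Cuchiero et~al.(2022)]{CDGS:22}
C.~Cuchiero, L.~Di~Persio, F.~Guida, and S.~Svaluto-Ferro.
Measure-valued processes for energy markets.
arXiv:2210.09331, 2022.

\bibitem[Dawson et~al.(2001)]{DLW:01}
D.~A. Dawson, Z.~Li, and H.~Wang.
Superprocesses with dependent spatial motion and general branching densities.
\emph{Electronic Journal of Probability}, 6(25):1--33, 2001.

\bibitem[Ethier and Kurtz(1986)]{EK:86}
S.~N. Ethier and T.~G. Kurtz.
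\emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

\bibitem[Filipovi\'c and Larsson(2016)]{FL:16}
D.~Filipovi\'c and M.~Larsson.
Polynomial diffusions and applications in finance.
\emph{Finance and Stochastics}, 20:931--972, 2016.

\bibitem[He(2009)]{H:09}
H.~He.
Fleming--Viot processes in an environment.
arXiv:0911.0773, 2009.

\bibitem[Konarovskyi et~al.(2019)]{KLR:19}
V.~Konarovskyi, T.~Lehmann, and M.-K. von Renesse.
Dean--Kawasaki dynamics: ill-posedness vs.\ triviality.
\emph{Electronic Communications in Probability}, 24, 2019.

\bibitem[Kurtz and Xiong(1999)]{KX:99}
T.~G. Kurtz and J.~Xiong.
Particle representations for a class of nonlinear SPDEs.
\emph{Stochastic Processes and their Applications}, 83:103--126, 1999.

\bibitem[Larsson and Svaluto-Ferro(2020)]{LS:20}
M.~Larsson and S.~Svaluto-Ferro.
Existence of probability measure valued jump-diffusions in generalized Wasserstein spaces.
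\emph{Electronic Journal of Probability}, 25, 2020. arXiv:1908.08080.

\bibitem[Le~Jan and Raimond(2004)]{LR:04}
Y.~Le~Jan and O.~Raimond.
Flows, coalescence and noise.
\emph{The Annals of Probability}, 32:1247--1315, 2004.

\end{thebibliography}

\end{document}
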